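\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title{A short proof of the Chen--Cui bounds for canonically fibred 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Chen and Cui proved that the fibres of the canonical map of a Gorenstein minimal 3-fold of general type with large geometric genus have genus at most $91$ if they are curves, and geometric genus at most $37$ if they are surfaces. We give a short proof, by comparing $\chi(\omega_X)$ with the degree of the base of the canonical fibration. The proof also weakens the hypotheses on $p_g(X)$ and, for $p_g(X)\geq 327$, lowers $91$ to $73$.
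\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a complex projective Gorenstein minimal 3-fold of general type. Thus $X$ has $\bQ$-factorial terminal singularities and $K_X$ is a nef and big Cartier divisor. One calls $X$ {\it canonically of fiber type} if the image of its canonical map $\varphi_1$ is a curve or a surface. In that case let $F$ be a smooth model of an irreducible component of a general fibre of $\varphi_1$.

Following Beauville's work on surfaces \cite{Beauville}, Chen \cite{Chen} bounded the invariants of $F$ for large $p_g(X)$, and Chen--Hacon \cite{CH} bounded them for all $p_g(X)$. Chen--Cui \cite[Theorem 1.2]{CC} then showed that $g(F)\leq 91$ if $F$ is a curve and $p_g(X)\geq 183$, and that $p_g(F)\leq 37$ if $F$ is a surface and $p_g(X)\geq 3890$. The purpose of this note is to give a simpler proof of their theorem. It comes out in the following stronger form.

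\begin{thm}\label{main}
Let $X$ be a Gorenstein minimal projective 3-fold of general type which is canonically of fiber type, and let $F$ be as above.
\begin{itemize}
\item[(i)] If $F$ is a curve, then $g(F)\leq 91$ for $p_g(X)\geq 20$, and $g(F)\leq 73$ for $p_g(X)\geq 327$.
\item[(ii)] If $F$ is a surface, then $p_g(F)\leq 37$ for $p_g(X)\geq 938$.
\end{itemize}
\end{thm}

As in \cite{Chen,CH,CC}, we play a lower bound for $K_X^3$ against Miyaoka's inequality $K_X^3\leq 72\chi(\omega_X)$. In \cite{CH,CC} both sides are estimated in terms of $p_g(X)$. But $\chi(\omega_X)$ can be as large as $2p_g(X)$, and this leads to a case by case study of the Albanese fibres. We estimate both sides in terms of the degree $\delta$ of the base $\Gamma$ of the canonical fibration. The key point is the inequality
$$\chi(\omega_X)\leq \delta+2\dim\Gamma,$$
which has no exceptional cases (Proposition \ref{chi}). The reason for it is that $\chi(\omega_X)$ can exceed $p_g(X)+1$ only if $\Gamma$ dominates a curve of genus $q(X)$, and then Riemann--Roch and Clifford's theorem force $\delta$ to grow as well.

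The lower bounds for $K_X^3$ all come from the adjunction formula for a prime divisor on $X$. The outside results we use are listed in \ref{known}, and the proof in \cite{CC} relies on them too. That proof also needs the volume inequalities of \cite{Explicit}, the estimates of \cite{CH}, Chen's theorem on irrational canonical pencils, Lee's theorem on the freeness of $|4K_X|$, the semi-positivity of higher direct images, and results of Beauville and Debarre on surfaces. None of these is needed here.

Several ingredients are borrowed. The bounds $\chi(\omega_X)\leq p_g(X)$ in Albanese dimension at least two and $q(X)-1\leq p_g(X)$ in Albanese dimension one, which we reprove, are in \cite{Hacon} and \cite[Proposition 2.1]{CH}. Finding an Albanese fibre inside a canonical divisor is a step in one subcase of \cite[Theorem 3.2]{CC}. Du--Hu \cite{DH}, following Xiao, use a similar step for generically finite canonical maps. The estimates \eqref{deg} and \eqref{hodge} are of a standard kind; compare \cite{Du} and \cite[\S 15.1]{BDY}. In Section 4, the reduction to $K_X.N^2=0$ and the idea of applying adjunction to the horizontal fixed part come from \cite[Proposition 4.1]{CC}, where the computation is done on a member of $|4K_X|$.

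\medskip
We write $\sim$ for linear and $\equiv$ for numerical equivalence, and we abbreviate $K=K_X$, $p_g=p_g(X)$ and $q=q(X)$.

\section{\bf Preparatory results}

\begin{setup}\label{known}{\bf Known results.}
Besides textbook facts such as Riemann--Roch, Clifford's theorem and the Hodge index theorem, we use the following.
\begin{itemize}
\item[(a)] (Miyaoka \cite{Miyaoka}) $K^3\leq 72\chi(\omega_X)$.
\item[(b)] (Kawamata \cite[Lemma 5.1]{Kawamata}) A $\bQ$-Cartier Weil divisor on a Gorenstein terminal 3-fold is Cartier. Hence $X$ is factorial.
\item[(c)] (Fujita \cite{Fujita}) If $\alpha:Y\to B$ is a fibration from a smooth projective variety onto a smooth curve, then $\deg\alpha_*\omega_{Y/B}\geq 0$.
\item[(d)] (Ramanujam, Noether; see \cite{BHPV}) If $H$ is a nef and big divisor on a smooth projective surface $T$, then $h^0(K_T+H)=\chi(K_T+H)$. If $T$ is minimal of general type, then $K_T^2\geq 2p_g(T)-4$.
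\end{itemize}
\end{setup}

\begin{setup}\label{base}{\bf The base of the canonical fibration.}
Fix a resolution $\pi:X'\to X$ such that $|K_{X'}|=|M|+Z'$, where $Z'$ is the fixed part and $|M|$ is free. The Stein factorization of the morphism defined by $|M|$ gives a fibration $f:X'\to\Gamma$ onto a normal variety. We have $|M|=f^*|A|$ with $A$ ample and free, and we may take $F$ to be a general fibre of $f$. Put
$$n:=\dim\Gamma\in\{1,2\},\qquad \delta:=A^n.$$

Let $\Lambda$ be $\Gamma$ itself if $n=1$, and a general member of $|A|$ if $n=2$. It is a smooth irreducible curve, with $\deg A|_\Lambda=\delta$ and $h^0(A|_\Lambda)\geq p_g-n+1$. By Riemann--Roch if $A|_\Lambda$ is non-special, and by Clifford's theorem otherwise,
\begin{equation}\label{deg}
\delta\geq p_g-n+\min\{g(\Lambda),\,p_g-n\}\geq p_g-n.
\end{equation}
\end{setup}

\begin{prop}\label{chi}
One has $\chi(\omega_X)\leq\delta+2n$, and hence $K^3\leq 72(\delta+2n)$.
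\end{prop}

\begin{proof}
Since $X$ has rational singularities,
$$\chi(\omega_X)=p_g-h^0(\Omega^2_{X'})+q-1.$$
If $q\leq 2$, this is at most $p_g+1\leq\delta+n+1$. So let $q\geq 3$.

Suppose that $\eta_1\wedge\eta_2\neq0$ for some $\eta_1,\eta_2\in H^0(\Omega^1_{X'})$. Write $H^0(\Omega^1_{X'})=U\oplus U'$, where $U$ consists of the forms proportional to $\eta_1$ over $\bC(X')$. Both summands are non-zero, and the kernel of $\wedge:U\otimes U'\to H^0(\Omega^2_{X'})$ contains no non-zero decomposable tensor. The decomposable tensors form a cone of dimension $q-1$, so the kernel has codimension at least $q-1$ (this is Hopf's lemma). Thus $h^0(\Omega^2_{X'})\geq q-1$ and $\chi(\omega_X)\leq p_g\leq\delta+n$.

Otherwise the Albanese map induces a fibration $\alpha:X'\to B$ onto a smooth curve of genus $q$. The bundle $\EE:=\alpha_*\omega_{X'}$ has rank $r\geq1$, because $p_g>0$. For a general point $y\in B$, \ref{known}(c) and Riemann--Roch give
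$$p_g=h^0(\EE)\geq r(q-1),\qquad h^0(\EE(-y))\geq r(q-2)>0.$$
By the second inequality, $V:=\alpha^{-1}(y)$ lies in a member of $|K_{X'}|$. Being general, it lies in a member of $|M|=f^*|A|$, so $f(V)\neq\Gamma$. Hence $F$ is disjoint from $V$, and $\alpha(F)$ is a point. Therefore $\alpha$ factors through a dominant rational map $\Gamma\dashrightarrow B$. This map is non-constant on $\Lambda$, since $\Lambda$ passes through two general points of $\Gamma$. So $g(\Lambda)\geq q$. As also $p_g\geq q-1$, we conclude from \eqref{deg} that
$$\chi(\omega_X)\leq p_g+q-1\leq p_g+\min\{g(\Lambda),\,p_g\}\leq\delta+2n.$$
The bound on $K^3$ follows by \ref{known}(a).
\end{proof}

\begin{lem}\label{adj}
Let $D\subset X$ be a prime divisor, $\rho:T\to D$ a resolution and $L:=\rho^*K$. Then $K_T.L\leq K^2.D+K.D^2$.
\end{lem}

\begin{proof}
The map $\rho$ factors through the normalization $\nu:D^\nu\to D$. Since $\omega_D=\OO_D(K+D)$, we have $K_{D^\nu}+\Delta\sim\nu^*(K+D)$, where $\Delta\geq0$ is the conductor. As $K$ is nef, the projection formula gives
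$K_T.L=K_{D^\nu}.\nu^*K\leq (K+D).K.D$.
\end{proof}

\begin{setup}\label{moving}{\bf The moving surface.}
Put $(S,p):=(F,\delta)$ if $n=1$, and $(S,p):=(f^{-1}(\Lambda),1)$ if $n=2$. Then $S$ is a smooth irreducible surface and $M\equiv pS$. Since $S$ is general in a family covering $X'$, the divisors $L:=\pi^*K|_S$ and $K_S=(K_{X'}+S)|_S$ are big. Let $\sigma:S\to S_0$ be the contraction onto the minimal model, and set
$$N:=\pi_*S,\qquad Z:=\pi_*Z',\qquad d:=K^2.N=L^2>0.$$

If $D_1,D_2$ are effective divisors on $X$ without common components, then $K.D_1.D_2$ is a non-negative integer. This applies to $K.N.Z$ and, because $N$ moves, to $K.N^2$. From $K\equiv pN+Z$ we get
\begin{equation}\label{num}
K^3=pd+K^2.Z\geq pd,\qquad d=p\,K.N^2+K.N.Z\geq p\,K.N^2.
\end{equation}
Lemma \ref{adj} gives $0\leq\sigma^*K_{S_0}.L\leq K_S.L\leq d+K.N^2$. By the Hodge index theorem,
\begin{equation}\label{hodge}
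d\,K_{S_0}^2\leq (d+K.N^2)^2.
\end{equation}
\end{setup}

\section{\bf Canonical fibrations by curves}

In this section $n=2$, so $F$ is a curve and $p_g\geq3$.

\begin{prop}\label{volC}
One has $K^3\geq(\delta-\frac12)(g(F)-1)$.
\end{prop}

\begin{proof}
By \eqref{num}, $K.N^2\leq d\leq K^3$. So \eqref{hodge} gives $K_{S_0}^2\leq 4K^3$.

Regard $F$ as a general fibre of $S\to\Lambda$, and put $C:=\sigma(F)$. By adjunction, $K_S\sim(2M+Z')|_S\equiv2\delta F+Z'|_S$. Hence $K_{S_0}-2\delta C$ is numerically equivalent to an effective divisor. Intersecting it with the nef divisors $C$ and $K_{S_0}$, we find $2\delta\,C^2\leq K_{S_0}.C$ and $2\delta\,K_{S_0}.C\leq K_{S_0}^2$. Since $F$ is the normalization of $C$,
\[
2g(F)-2\leq K_{S_0}.C+C^2\leq\frac{2\delta+1}{4\delta^2}\,K_{S_0}^2\leq\frac{4K^3}{2\delta-1}.\qedhere
\]
\end{proof}

\begin{thm}\label{TC}
If $F$ is a curve, then
$$g(F)\leq 73+\frac{648}{2p_g-5}.$$
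In particular $g(F)\leq91$ for $p_g\geq20$, and $g(F)\leq73$ for $p_g\geq327$.
\end{thm}

\begin{proof}
Propositions \ref{chi} and \ref{volC} give $(\delta-\frac12)(g(F)-1)\leq72(\delta+4)$, that is, $g(F)\leq73+648/(2\delta-1)$. By \eqref{deg}, $\delta\geq p_g-2$.
\end{proof}

\section{\bf Canonical fibrations by surfaces}

Now $n=1$, so $S=F$ and $K\equiv\delta N+Z$. We write $F_0$ for the minimal model $S_0$.

\begin{prop}\label{volS}
If $\delta>d$, then $K_{F_0}^2\leq d$ and
$$K^3\geq\delta d+\frac{\delta-3d}{5}.$$
\end{prop}

\begin{proof}
By \eqref{num}, the non-negative integer $K.N^2$ is at most $d/\delta<1$. Hence $K.N^2=0$ and $K.N.Z=d$, and \eqref{hodge} gives $K_{F_0}^2\leq d$.

Choose a component $D$ of $Z$ with $e:=K.N.D\geq1$. Let $m$ be its multiplicity in $Z$, and put $u:=K^2.D$. Then
$$me\leq d,\qquad mu\leq K^2.Z.$$
Take $\rho:T\to D$ and $L=\rho^*K$ as in Lemma \ref{adj}. Let $N'$ be the image in $X$ of a second general fibre of $f$, and let $R$ be the common part of the effective divisors $\rho^*N$ and $\rho^*N'$. The divisor $G:=\rho^*N-R$ is nef, since $G\equiv\rho^*N'-R$ and these two effective divisors share no component. As $K.N.N'=0$, the divisor $K$ has degree zero on every curve in $N\cap N'$. So $L.R=0$ and $L.G=e>0$.

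Thus $H:=L+G$ is nef and big. By \ref{known}(d), $h^0(K_T+tH)$ is a polynomial of degree two in $t\geq1$, so it is non-zero for some $t\in\{1,2,3\}$. It follows that $K_T.L\geq-3H.L=-3(u+e)$, and Lemma \ref{adj} yields
$$K.D^2\geq-4u-3e.$$
Intersecting $K\equiv\delta N+mD+(Z-mD)$ with $K.D$, we get
$$u\geq\delta e+m\,K.D^2\geq\delta-4mu-3me.$$
Therefore $\delta\leq5mu+3me\leq5K^2.Z+3d$. Since $K^3=\delta d+K^2.Z$, this is the required inequality.
\end{proof}

\begin{thm}\label{TS}
If $F$ is a surface and $p_g\geq938$, then $K_{F_0}^2\leq71$ and $p_g(F)\leq37$.
\end{thm}

\begin{proof}
By \eqref{deg}, $\delta\geq937$. By \eqref{num} and Proposition \ref{chi},
$$\delta d\leq K^3\leq72\delta+144.$$
So $d\leq72<\delta$, and Proposition \ref{volS} applies. If $d=72$, it gives $(\delta-216)/5\leq144$, that is, $\delta\leq936$, a contradiction. Hence $K_{F_0}^2\leq d\leq71$, and Noether's inequality gives $p_g(F)\leq37$.
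\end{proof}

With Theorems \ref{TC} and \ref{TS}, the proof of Theorem \ref{main} is complete.

\begin{rem}
We have used the constant $72$, as \cite{CC} does. The Miyaoka--Yau inequality of Greb--Kebekus--Peternell--Taji \cite[Theorem 1.1]{GKPT} gives the stronger bound $K^3\leq64\chi(\omega_X)$; see \cite[\S2.2]{DH}. If one grants it, the first paragraph of the proof of Proposition \ref{volS} is enough for Theorem \ref{main}(ii). Moreover, replacing $72$ by $64$ in the proofs of Theorems \ref{TC} and \ref{TS} gives $g(F)\leq65$ for $p_g\geq291$, and $p_g(F)\leq33$ for $p_g\geq834$.
\end{rem}

\end{document}
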